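\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Time-Periodic Motions in a Viscous Liquid of an Elastically\\ Mounted Body with up to Six Degrees of Freedom}
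\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid body is attached to undamped springs and immersed in a Navier--Stokes liquid whose velocity at infinity is time-periodic. Periodic weak solutions were known to exist for linear springs when the body translates and, at most, rotates about one fixed direction. We consider an arbitrary holonomic mounting, with up to six degrees of freedom, and nonlinear confining springs. If the configuration manifold has nonzero Euler characteristic, we prove that a periodic weak solution exists for every period and for a stream of any magnitude, with a pointwise bound on the mechanical energy of the body. This includes bodies that rotate about all three axes against a torque preventing a full turn. The topological condition is also necessary, once bounded applied loads are admitted. Moreover, a body of any shape that can take every orientation may be hung on three linear springs so that a suitable periodic stream, acting alone, produces no weak solution of the same period obeying the energy inequality. Such a body still performs random motions that are periodic in law and have finite mean amplitude.
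\end{abstract}

\tableofcontents

\section*{Introduction}
An elastic structure placed in a pulsating stream is set into oscillation, and one may fear that the oscillation becomes unbounded when the stream excites a natural frequency. The usual model consists of a rigid body $\mathscr B$, attached to undamped springs and surrounded by a Navier--Stokes liquid $\mathscr L$ whose velocity far from $\mathscr B$ is a prescribed $T$-periodic vector $V(t)$. A basic test for resonance is whether this system has a $T$-periodic motion for every $T$ and every $V$.

{\sc Bonheure} and {\sc Galdi} \cite{BG} proved that it does, in a class of weak solutions, when $\mathscr B$ is of class $C^2$, can only translate, and is subject to a linear restoring force. They raised the problem of a body that also rotates against a restoring torque, since the coupling between the degrees of freedom might then cause resonance. The strongest answer we know is due to {\sc Bonheure, Galdi} and {\sc Patriarca} \cite{BGP}. They allow rotation about one fixed direction, with a torque proportional to the angle and a stream of fixed direction, and obtain existence together with pointwise bounds on displacement and angle. The equilibria of that model are studied in \cite{BGP2}. Related results concern an oscillator in a channel at small flow rate \cite{MM}, and a body without springs whose velocities are periodic in its own frame \cite{GS}.

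Here we treat the general case. The configurations of $\mathscr B$ form a manifold $\cM$ immersed in the group $SE(3)$ of rigid displacements. The springs may be nonlinear and may couple all degrees of freedom; we ask only that they be confining, in the sense of Definition \ref{def:conf}. The answer turns out to depend on the Euler characteristic $\chi(\cM)$.

If $\chi(\cM)\neq0$, a $T$-periodic weak solution exists for every stream and every bounded applied load. If $\chi(\cM)=0$, this statement is false (Theorem \ref{th:main}). The models of \cite{BG} and \cite{BGP} correspond to $\cM=\R^3$ and $\cM=\R^4$. A body with all six degrees of freedom is covered when the torque keeps it from making a full turn. The solutions also have properties that are not part of the theorems in \cite{BG,BGP}: the velocity of $\mathscr B$ is bounded, and so is the kinetic energy of the oscillating part of the flow.

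For a body that can take every orientation we have $\cM=SE(3)$ and $\chi(\cM)=0$. In this case no load is needed to destroy periodicity. Whatever the shape of $\mathscr B$, three linear springs and a slowly turning stream suffice (Theorem \ref{th:no}). Thus the theorem of \cite{BG} does not extend to six degrees of freedom without a condition on the torque. The cause of the failure is a drift of the orientation, rather than a growth of the amplitude. Indeed, there are always random motions that are periodic in law and have finite mean amplitude (Theorem \ref{th:law}), and periodic solutions reappear when the springs are stiff enough (Corollary \ref{cor:stiff}).

As in \cite{BG}, we use invading domains, a Leray--Hopf lifting of $V$, and a test field that extends the displacement of the body into the liquid. Three further points require new arguments.

First, when $\mathscr B$ rotates, the lifting creates terms that couple $V$ with the angular velocity. For this reason the problem is not reformulated in that way in \cite[Section 2.1]{BGP}. We show that these terms are small if the vector potential of the lifting is centered at the centroid of $\mathscr B$.

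Second, the phase space is no longer convex. We compute the fixed point index of the Poincar\'e map of the Galerkin system, which requires no decay of the elastic energy. Continuation at the Galerkin level was used in \cite{MM}. The role of $\chi(\cM)$ is classical for ordinary differential equations with friction on compact manifolds; see {\sc Benci} and {\sc Degiovanni} \cite{BD}, {\sc Furi} and {\sc Pera} \cite{FP}, and \cite{BCFP}. Our confinement condition is in the spirit of the guiding functions of {\sc Krasnosel'skii} \cite{K}.

Third, the elastic energy may blow up at a finite angle. It must therefore be bounded pointwise in time, although the kinetic energy of $\mathscr L$ is not controlled as the domains invade the space. We achieve this by comparing the flow with its own far field at one well chosen instant.

Two limitations should be stated. Our non-existence results concern weak solutions that satisfy the energy inequality, as the periodic solutions we construct do. Also, for a general $\cM$ with $\chi(\cM)=0$ our counterexample uses an applied load, and we do not know whether a stream alone always suffices.

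Section 1 formulates the problem and gives examples. Section 2 introduces the function spaces and the lifting. In Section 3 we state the results and prove existence. Section 4 deals with the case $\chi(\cM)=0$.

\section{Formulation of the Problem}
In a frame attached to it, $\mathscr B$ occupies the closure of a bounded Lipschitz domain $\Omega_0$, and $\mathscr L$ occupies the exterior domain $\Omega=\R^3\setminus\overline{\Omega_0}$. We place the origin at the geometric centroid, which need not be the center of mass:
\begin{equation}\label{centroid}
\int_{\Omega_0}x\dd x=0 .
\end{equation}
Units are chosen so that the density and the viscosity of $\mathscr L$ equal $1$; the Reynolds number is then absorbed in the size of $V$. The density $\rho$ of the coupled system equals $1$ in $\Omega$. In $\Omega_0$ it is measurable and lies between two positive constants.

In the inertial frame, the point $x$ of $\mathscr B$ is located at $\delta+Qx$, where $(\delta,Q)\in SE(3)=\R^3\times SO(3)$. A \emph{mounting} is a smooth connected manifold $\cM$ without boundary, together with a smooth immersion $q\mapsto(\delta(q),Q(q))$ of $\cM$ into $SE(3)$. The immersion need not be injective, so that angles may be counted with multiplicity.

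Let $\cR$ be the space of rigid fields $\xi+\omega\times x$, with Euclidean norm $(|\xi|^2+|\omega|^2)^{1/2}$. Along a motion $q(t)$, the velocity of $\mathscr B$ in its own frame is
\[
\Theta_q\dot q:=Q^\top\dot\delta+Q^\top\dot Q\,x=\xi+\omega\times x .
\]
This defines injective linear maps $\Theta_q:T_q\cM\to\cR$, whose ranges we denote by $\cR_q$. We give $\cM$ the Riemannian metric $|Y|:=|\Theta_qY|$, which need not be complete.

The springs are described by their energy $W:\cM\to\R$. The stream is a $T$-periodic function $V\in W^{1,2}_{\rm loc}(\R;\R^3)$. We also allow an applied \emph{load} $F=F(t,q)$, namely a bounded one-form on $\cM$, of class $C^1$ and $T$-periodic in $t$. The case of main interest is $F=0$.

Let $v$ and $p$ be the velocity and the pressure in the body frame. We extend $v$ to $\Omega_0$ by $\hat v:=\Theta_q\dot q=\xi+\omega\times x$, and set
\[
D_t\vp:=\partial_t\vp+(v-\hat v)\cdot\nabla\vp+\omega\times\vp,\qquad
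\mathbb T(v,p):=\nabla v+(\nabla v)^\top-p\,\mathbb I .
\]
The equations of motion are (see \cite[Section 1]{Gh} for the change of frame)
\begin{equation}\label{problem}
\left\{\begin{aligned}
&D_tv=\Div\mathbb T(v,p),\qquad \Div v=0\qquad\text{in }\Omega,\\
&v=\hat v\ \text{ at }\partial\Omega,\qquad \lim_{|x|\to\infty}v=Q^\top V,\\
&\int_{\Omega_0}\rho\,D_tv\cdot\Theta_qY+\int_{\partial\Omega}\Theta_qY\cdot\mathbb T(v,p)\,n=(F-dW)(Y)\quad\text{for all }Y\in T_q\cM,
\end{aligned}\right.
\end{equation}
where $n$ is the outer unit normal to $\Omega$. The last line is d'Alembert's principle. It contains no structural damping.

\begin{definition}\label{def:conf}
A nonnegative $W\in C^2(\cM)$ is \emph{confining} if there is a $C^1$ vector field $X$ on $\cM$ such that
\begin{itemize}
\item[(i)] the map $q\mapsto\Theta_qX(q)\in\cR$ is bounded and has bounded differential;
\item[(ii)] both $W$ and $G:=dW(X)$ have compact sublevel sets.
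\end{itemize}
\end{definition}

In words, the elastic energy and the restoring force along $X$ tend to infinity as $q$ leaves the compact subsets of $\cM$. No rate is prescribed. The critical points of $W$ lie in the compact set $\{G\le0\}$. Hence, for large $e$, the gradient flow gives a deformation retraction of $\cM$ onto the compact manifold $\{W\le e\}$. In particular, $\chi(\cM)=\chi(\{W\le e\})$ is well defined.

In the following examples $y$ is the position of any chosen point of the body frame, for instance the center of mass. The metric is equivalent to $|\dot y|^2+|\omega|^2$.
\begin{itemize}
\item[(a)] \emph{Linear springs, three to five degrees of freedom.} Let $q=(y,\theta_1,\theta_2)\in\R^5$ and $Q=Q_1(\theta_1)Q_2(\theta_2)$, where $Q_i(\theta)$ is the rotation by $\theta$ about $e_i$. Then $|\omega|^2=\dot\theta_1^2+\dot\theta_2^2$. Every positive definite quadratic form $W(q)$ is confining, with $X=q/\sqrt{1+|q|^2}$. Suppressing $\theta_2$ gives the model of \cite{BGP}, and suppressing both angles gives that of \cite{BG}.

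\item[(b)] \emph{Six degrees of freedom with a $6\times6$ stiffness matrix.} Let $q=(y,\gamma)\in\R^6$, where $\gamma$ is the Rodrigues vector: $Q$ is the rotation about $\gamma$ by the angle $2\arctan|\gamma|$. Every positive definite quadratic form $W(q)$ is confining, with $X=q/\sqrt{1+|y|^2}$. Indeed, $\dot\gamma=\gamma$ corresponds to $\omega\times x=\frac12(Q-Q^\top)x$, which gives (i), and $G=2W/\sqrt{1+|y|^2}$.

\item[(c)] \emph{Six degrees of freedom with finitely extensible torsional springs.} Let $Q$ be the rotation about $\theta\in\R^3$ by the angle $|\theta|$, and let $\cM=\R^3\times\{|\theta|<\theta_*\}$ with $\theta_*<2\pi$. Let $W=W_1(y)+W_2(\theta)\geq 0$ be of class $C^2$. Assume that $y\cdot\nabla W_1/|y|\to\infty$ as $|y|\to\infty$, and that $W_2$ and $\theta\cdot\nabla W_2$ tend to infinity as $|\theta|\to\theta_*$. Then $W$ is confining, with $X=(y/\sqrt{1+|y|^2},\theta)$. Indeed, $\dot\theta=\theta$ corresponds to $\omega=\theta$, and $|\dot\theta|$ is bounded by a multiple of $|\omega|$ on $\cM$.

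\item[(d)] \emph{A body hung on linear springs.} Let $\cM=SE(3)$ and
\begin{equation}\label{hooke}
W=\tfrac12\sum_jk_j\,|\delta+Qp_j-c_j|^2,\qquad k_j>0 .
\end{equation}
Here finitely many springs of zero natural length join the points $p_j$ of $\mathscr B$ to fixed anchors $c_j$. This $W$ is confining, with $X=(\delta/\sqrt{1+|\delta|^2},0)$, and $G$ grows linearly in $|\delta|$.
\end{itemize}
In (a)--(c) we have $\chi(\cM)=1$, whereas in (d) we have $\chi(\cM)=\chi(SO(3))=0$. A complete six-dimensional mounting is a covering of $SE(3)$ and so has $\chi(\cM)=0$. This is why incomplete mountings, such as (b) and (c), have to be considered.

\section{Preliminaries}
\subsection{Function Spaces and Related Properties}
We write $(\cdot,\cdot)$ for the scalar product of $L^2(\R^3)$, $\|\cdot\|_s$ for the norm of $L^s(\R^3)$ and $\|\cdot\|_{s,A}$ for that of $L^s(A)$. We set $\langle u,w\rangle:=(\rho u,w)$ and $B_r:=\{|x|<r\}$, and fix $R_*$ with $\overline{\Omega_0}\subset B_{R_*-1}$. The letter $c$ denotes constants depending only on the body. Let
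\[
\cD:=\{u\in L^6(\R^3):\ \nabla u\in L^2,\ \Div u=0,\ u=\hat u\text{ in }\Omega_0\text{ for some }\hat u\in\cR\}.
\]
This is a separable Hilbert space with norm $\|\nabla u\|_2$, and
\begin{equation}\label{sob}
|\hat u|\le c\|u\|_{2,\Omega_0}\le c\|u\|_6\le c\|\nabla u\|_2 .
\end{equation}
For $2R_*\le R<\infty$, let $\cD_R$ be the subspace of fields vanishing outside $B_R$. We put $\cD_c:=\bigcup_{R<\infty}\cD_R$ and $\cD_\infty:=\cD$.

A \emph{cut-off} is a function in $C_0^\infty(B_{R_*})$ that equals $1$ near $\overline{\Omega_0}$. With a fixed cut-off $\zeta_0$ we define the extension operator $\sH:\cR\to\cD_{2R_*}$ by
\[
\sH(\xi+\omega\times x):=\tfrac12\curl\big(\zeta_0\,(\xi\times x-|x|^2\omega)\big),
\]
so that $\sH r=r$ in $\Omega_0$. We define $\sH^*u\in\cR$ by $\sH^*u\cdot r=\langle u,\sH r\rangle$ for all $r\in\cR$. Finally, $\Pi_q$ is the orthogonal projection of $\cR$ onto $\cR_q$. It depends smoothly on $q$.

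\begin{lemma}\label{le:cut}
Let $w\in L^6(\R^3)$ be solenoidal with $\nabla w\in L^2$. Let $\varrho\ge R_*$ and $A=B_{2\varrho}\setminus\overline{B_\varrho}$. There is a solenoidal $\sK_\varrho w\in W^{1,2}(\R^3)$, equal to $w$ in $B_\varrho$ and to $0$ outside $B_{2\varrho}$, such that
\[
\|\sK_\varrho w\|_{2,A}\le c\|w\|_{2,A},\qquad
\|\nabla\sK_\varrho w\|_{2,A}\le c\,(\|\nabla w\|_{2,A}+\|w\|_{6,A}).
\]
In particular, if $w\in\cD$, then $\sK_\varrho w\to w$ in $\cD$ as $\varrho\to\infty$, and also in $L^2$ when $w\in L^2$.
\end{lemma}
\begin{proof}
Take a smooth $\phi$, equal to $1$ in $B_\varrho$ and to $0$ outside $B_{2\varrho}$, with $|\nabla\phi|\le c/\varrho$. Since $w\cdot\nabla\phi$ has zero mean on $A$, Bogovskii's theorem \cite[Theorem III.3.1]{G} gives $z\in W_0^{1,2}(A)$ with $\Div z=w\cdot\nabla\phi$. By scaling,
\[
\varrho^{-1}\|z\|_2+\|\nabla z\|_2\le c\varrho^{-1}\|w\|_{2,A}\le c\|w\|_{6,A}.
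\]
We set $\sK_\varrho w=\phi w-z$.
\end{proof}

The next lemma will provide compactness in time, even though the constraint depends on the unknown $q$.

\begin{lemma}\label{le:ehr}
Let $2R_*\le R\le\infty$. Let $\{\psi_k\}$ be a sequence in $\{\psi\in\cD_R\cap\cD_c:\hat\psi=0\}$ that is dense in this set for the $L^{6/5}$-norm. Given a compact $K\subset\cM$ and $r,\eta>0$, there is an integer $m$ such that, for all $q\in K$ and $u\in\cD_R$,
\[
\|u\|_{2,B_r}\le\eta\|\nabla u\|_2+m\Big(|\hat u-\Pi_q\hat u|+|\Pi_q\sH^*u|+\sum_{k\le m}|(u,\psi_k)|\Big).
\]
\end{lemma}
\begin{proof}
Otherwise, for every $m$ the inequality fails at some $(q_m,u_m)$ with $\|u_m\|_{2,B_r}=1$. Along a subsequence, $q_m\to q$ and $u_m\rightharpoonup u$ in $\cD_R$. By Rellich's theorem $\|u\|_{2,B_r}=1$. Moreover $\hat u\in\cR_q$, $\Pi_q\sH^*u=0$, and $(u,\psi_k)=0$ for all $k$. Writing $\vp=(\vp-\sH\hat\vp)+\sH\hat\vp$, we obtain
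\begin{equation}\label{orth}
\langle u,\vp\rangle=0\qquad\text{for all }\vp\in\cD_R\cap\cD_c\text{ with }\hat\vp\in\cR_q .
\end{equation}
If $R<\infty$, the choice $\vp=u$ gives $u=0$, a contradiction.

If $R=\infty$, then \eqref{orth} shows that $\curl u=0$ for $|x|>R_*$. In this simply connected region $u$ is therefore the gradient of a harmonic function. Since $u\in L^6$, the expansion in spherical harmonics gives $u=O(|x|^{-2})$, so that $u\in L^2$. Taking $\vp=\sK_\varrho u$ in \eqref{orth} and letting $\varrho\to\infty$, we again find $u=0$.
\end{proof}

\subsection{Lifting of the Velocity at Infinity}
Given a cut-off $\zeta$ and $b\in\R^3$, set
\[
U[b]:=\tfrac12\curl(\zeta\,b\times x).
\]
This field is solenoidal, is supported in $B_{R_*}$, and equals $b$ near $\overline{\Omega_0}$. For $u,\vp\in\cD$ with $\hat u=\xi+\omega\times x$, define
\[
L(b;u,\vp):=\big((u-\hat u)\cdot\nabla U[b],\vp\big)+\big(\omega\times U[b]-U[\omega\times b],\vp\big).
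\]
The second term is the one produced by the rotation.

\begin{lemma}\label{le:lift}
For every $\Lambda>0$ there is a cut-off $\zeta$, depending only on $\Omega_0$ and $\Lambda$, such that
\[
|L(b;u,\vp)|\le\tfrac12\|\nabla u\|_2\|\nabla\vp\|_2\qquad\text{for all }u,\vp\in\cD\text{ and }|b|\le\Lambda .
\]
\end{lemma}
\begin{proof}
Let $d={\rm dist}(\cdot,\Omega_0)$ and $0<\varepsilon<1$. Mollifying $\min\{1,\frac\varepsilon2\ln^+\frac{\varepsilon}{2d}\}$ on a sufficiently small scale, we get Hopf's cut-off: $0\le\zeta\le1$, $\zeta=0$ where $d\ge\varepsilon$, and $|\nabla\zeta|\le\varepsilon/d$. Hence $|U[b]|\le c\,\varepsilon|b|/d$ in $\Omega$. The field $u-\hat u$ is solenoidal and vanishes in $\Omega_0$. Hardy's inequality \cite[Lemma III.6.3]{G} and \eqref{sob} thus give
\[
\big|\big((u-\hat u)\cdot\nabla U[b],\vp\big)\big|=\big|\big((u-\hat u)\cdot\nabla\vp,U[b]\big)\big|\le c\,\varepsilon|b|\,\|\nabla u\|_2\|\nabla\vp\|_2 .
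\]
After an integration by parts, the second term of $L$ becomes
\[
-\frac12\int_{\R^3}\zeta\,\Big[(b\times x)\cdot\curl(\omega\times\vp)+\big((\omega\times b)\times x\big)\cdot\curl\vp\Big].
\]
In $\Omega_0$ we have $\zeta=1$, and both curls are constant because $\vp$ is affine there. By \eqref{centroid}, the integral over $\Omega_0$ vanishes. The integral over $\Omega$ is at most $c|b|\,\|\zeta\|_{2,\Omega}\|\nabla u\|_2\|\nabla\vp\|_2$ in absolute value. Since $\|\zeta\|_{2,\Omega}\to0$ as $\varepsilon\to0$, it suffices to take $\varepsilon$ small.
\end{proof}

From now on we fix $\Lambda\ge\max|V|$ and the corresponding cut-off, and set
\[
g(t):=|V(t)|+|\dot V(t)|+\sup_{q\in\cM}|F(t,q)|,\qquad \cV:=\int_0^Tg^2\dd t .
\]
We decompose the velocity as
\[
v=u+a,\qquad a:=b-U[b],\qquad b:=Q^\top V .
\]
The field $a$ vanishes near the body, so that $\hat u=\hat v$. With $b':=Q^\top\dot V$ we have $\dot b=b'-\omega\times b$, and therefore
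\[
D_ta-b'=-U[b']+U[\omega\times b]-\omega\times U[b]-(u-\hat u+a)\cdot\nabla U[b].
\]
It follows that, for every $\vp\in\cD$,
\begin{equation}\label{Da}
-(D_ta-b',\vp)-(\nabla a,\nabla\vp)=L(b;u,\vp)+(f,\vp),
\end{equation}
where $f:=U[b']+a\cdot\nabla U[b]-\Delta U[b]$. The field $f$ is supported in $B_{R_*}$, and $\|f\|_2\le Cg$ with $C=C(\Omega_0,\Lambda)$. Finally, for $\vp\in\cD_c$ we put
\[
\cN(u;\vp):=\big\langle u,(u-\hat u+a)\cdot\nabla\vp+\omega\times\vp\big\rangle-(\nabla u,\nabla\vp)+L(b;u,\vp)+(f,\vp),
\]
leaving the dependence on $t$ and $q$ implicit. By \eqref{sob} and H\"older's inequality,
\begin{equation}\label{Nbound}
|\cN(u;\vp)|\le C_r\big(\|\nabla u\|_2^2+\|\nabla u\|_2+g\big)\|\nabla\vp\|_2\qquad\text{for }\vp\in\cD_r,\ r<\infty,
\end{equation}
where $C_r$ depends only on $r$, $\Lambda$ and the body.

\section{Existence of $T$-periodic Weak Solutions}
\subsection{Definition of Weak Solutions}
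Let $I$ be an open interval, and let $J$ stand for an arbitrary bounded subinterval of $I$. Suppose that $q\in W^{1,2}(J;\cM)$ for all $J$; this is understood to include continuity on $\overline J$. A \emph{test field} along $q$ is a function $\vp$ that belongs to $W^{1,2}(J;\cD_r)$ for some $r<\infty$ and all $J$, and satisfies $\hat\vp(t)\in\cR_{q(t)}$. We write $Y_\vp:=\Theta_q^{-1}\hat\vp$. Multiplying \eqref{problem}$_1$ by $\vp$, integrating by parts and using \eqref{problem}$_3$ with $Y=Y_\vp$ leads to the following notion.

\begin{definition}\label{def:weak}
The pair $(q,v)$ is a \emph{weak solution} to \eqref{problem} on $I$ if
\begin{itemize}
\item[(i)] $q\in W^{1,2}(J;\cM)$ and $v-Q^\top V\in L^2(J;\cD)$ for all $J$, and $v=\Theta_q\dot q$ in $\Omega_0$;
\item[(ii)] for every test field $\vp$, in the sense of distributions on $I$,
\begin{equation}\label{weak}
\ddt\langle v,\vp\rangle=\langle v,D_t\vp\rangle-(\nabla v,\nabla\vp)+(F-dW)(Y_\vp).
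\end{equation}
\end{itemize}
It is a \emph{$T$-periodic weak solution} if, in addition, $I=\R$, the pair is $T$-periodic, and $u=v-a$ satisfies the energy inequality
\begin{equation}\label{EI}
\int_0^T\|\nabla u\|_2^2\dd t\le\int_0^T\big[L(b;u,u)+(f,u)+F(\dot q)\big]\dd t .
\end{equation}
\end{definition}

We have $\ddt(a,\vp)=(a,D_t\vp)+(D_ta,\vp)$. Also $(b',\vp)=0$, because $\vp$ is solenoidal with bounded support. By \eqref{Da}, equation \eqref{weak} is therefore equivalent to
\begin{equation}\label{weaku}
\ddt\langle u,\vp\rangle=\langle u,\partial_t\vp\rangle+\cN(u;\vp)+(F-dW)(Y_\vp).
\end{equation}
The formal choice $\vp=u$ gives \eqref{EI} with equality.

\begin{remark}\label{re:indep}
Condition \eqref{EI} does not depend on the cut-off. By \eqref{Da}, it reads
\[
\int_0^T\big[(\nabla v,\nabla u)+(D_ta-b',u)-F(\dot q)\big]\dd t\le0 .
\]
A change of cut-off replaces $(a,u)$ by $(a-\psi,u+\psi)$, where $\psi$ is a smooth-in-space, $T$-periodic test field vanishing near the body. The integral then changes by $\int_0^T[(\nabla v,\nabla\psi)-\langle v,D_t\psi\rangle]\dd t$, which is zero by \eqref{weak}.
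\end{remark}

\subsection{Statement of the Main Results and Strategy of the Proof}
Below, $C$ denotes constants depending at most on the body, on $\Lambda$, and on the bounds in Definition \ref{def:conf}(i). In particular, they do not depend on $T$ or $W$. Constants denoted by $C_*$ may also depend on $\cM$, $W$, $X$, $T$ and an upper bound for $\cV$.

\begin{theorem}\label{th:main}
Let $\cM$ be a mounting and let $W$ be confining.
\begin{itemize}
\item[{\rm(a)}] Suppose $\chi(\cM)\ne0$. Then, for every $T>0$, every $T$-periodic stream $V\in W^{1,2}_{\rm loc}(\R;\R^3)$ and every load $F$, problem \eqref{problem} has a $T$-periodic weak solution. It satisfies
\begin{equation}\label{est1}
\int_0^T\big(\|\nabla v\|_2^2+|\dot q|^2\big)\dd t\le C\,\cV
\end{equation}
and, with $\tilde v(x,t):=Q\,v(Q^\top x,t)-V(t)$,
\begin{equation}\label{est2}
\max_tW(q(t))+\esssup_t|\dot q(t)|+\esssup_{s,t}\|\tilde v(t)-\tilde v(s)\|_2\le C_* .
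\end{equation}
\item[{\rm(b)}] Suppose $\chi(\cM)=0$. Then there is a time-independent load with compact support such that, for $V=0$ and all sufficiently small $T$, there is no $T$-periodic weak solution.
\end{itemize}
\end{theorem}

The last bound in \eqref{est2} says that the oscillating part of the flow has bounded kinetic energy. For flows without a free body, this class of solutions appears in \cite{Ky,E}.

\begin{corollary}\label{cor:stiff}
Let $\cM$ be any mounting, and let $W\in C^2(\cM)$ have a nondegenerate local minimum. Given $T$, $V$ and $F$, the problem with elastic energy $kW$ has a $T$-periodic weak solution for all sufficiently large $k$.
\end{corollary}

\begin{theorem}\label{th:no}
Let $\cM=SE(3)$ and $F=0$. For every body and every integer $k_0\ge1$ there are an energy \eqref{hooke} with three springs, having a unique and nondegenerate global minimum, and a stream
\begin{equation}\label{stream}
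V(t)=\alpha\lambda\,(\cos\lambda t,\sin\lambda t,0),\qquad\alpha,\lambda>0,
\end{equation}
such that \eqref{problem} has no $(2\pi k/\lambda)$-periodic weak solution for $k=1,\dots,k_0$.
\end{theorem}

For the last statement, let $\mathcal X:=C([0,\infty);\cM)\times L^2_{\rm loc}(\R^3\times[0,\infty))$, with the topology of local convergence. Let $S:\mathcal X\to\mathcal X$ be the time shift by $T$.

\begin{theorem}\label{th:law}
Let $\cM$ be a complete mounting, of any Euler characteristic, and let $W$ be confining. For all $T$, $V$ and $F$ there is an $S$-invariant Borel probability measure on $\mathcal X$, carried by weak solutions on $(0,\infty)$, whose expectation $\mathbb E$ satisfies
\[
\mathbb E\int_0^T\big(\|\nabla v\|_2^2+|\dot q|^2\big)\dd t\le C\,\cV,\qquad
\mathbb E\int_0^TG(q)\dd t\le C\big(\cV+\sqrt{T\cV}\big).
\]
In particular, $\mathbb E\max_{[0,T]}|\delta|\le C_*$ for the springs \eqref{hooke}.
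\end{theorem}

We prove Theorem \ref{th:main}(a) by solving the problem in finite dimension, then in $B_R$, and finally in the whole space. One definition serves the three levels. Let $Z$ be a closed subspace of $\cD$ containing $\sH\cR$. We call $(q,u)$ a \emph{$Z$-solution} on $I$ if $q\in W^{1,2}(J;\cM)$ and $u\in L^2(J;Z)$ for all $J$, if $\hat u=\Theta_q\dot q$, and if \eqref{weaku} holds for all $Z$-valued test fields. A \emph{$T$-periodic $Z$-solution} is also required to satisfy \eqref{EI}. For $Z=\cD$ we recover Definition \ref{def:weak}. The constants $C$ and $C_*$ never depend on $Z$.

\subsection{Uniform Estimates and Compactness}
\begin{lemma}\label{le:apriori}
Every $T$-periodic $Z$-solution satisfies
\begin{equation}\label{apriori}
\int_0^T\big(\|\nabla u\|_2^2+|\dot q|^2\big)\dd t\le C\,\cV,\qquad
\int_0^TG(q)\dd t\le C\big(\cV+\sqrt{T\cV}\big).
\end{equation}
Moreover, for all $s$ in a subset of $(0,T)$ of positive measure,
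\begin{equation}\label{good}
\|\nabla u(s)\|_2^2+W(q(s))\le C_* .
\end{equation}
\end{lemma}
\begin{proof}
Since $|\dot q|=|\hat u|$, Lemma \ref{le:lift} and \eqref{sob} give
\begin{equation}\label{work}
L(b;u,u)+(f,u)+F(\dot q)\le\tfrac34\|\nabla u\|_2^2+Cg^2 .
\end{equation}
Together with \eqref{EI}, this proves the first estimate.

Next, consider the test field $\vp_X:=\sH\Theta_qX(q)$. By Definition \ref{def:conf}(i), we have $\|\nabla\vp_X\|_2\le C$ and $\|\partial_t\vp_X\|_2\le C|\dot q|$. Thus \eqref{weaku} and \eqref{Nbound} yield, for every $Z$-solution,
\begin{equation}\label{virial}
G(q)+\ddt\langle u,\vp_X\rangle\le C\big(\|\nabla u\|_2^2+\|\nabla u\|_2+g\big).
\end{equation}
Integration over a period gives the second estimate.

By \eqref{apriori}, $\|\nabla u(s)\|_2^2+G(q(s))\le C_*$ on a set of positive measure. Now $G$ is bounded below, and $W$ is bounded on each sublevel set of $G$. This proves \eqref{good}.
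\end{proof}

\begin{remark}
By \eqref{good} and the bound on $\dot q$, \emph{every} $T$-periodic weak solution satisfies $\max|\delta|\le C_*$, whatever the value of $\chi(\cM)$.
\end{remark}

\begin{lemma}\label{le:comp}
Assume one of the following:
\begin{itemize}
\item[{\rm(A)}] $Z=\cD_R$ with $R<\infty$, and $Z_n\supset\sH\cR$ are increasing finite-dimensional subspaces of $Z$ with dense union;
\item[{\rm(B)}] $Z=\cD$ and $Z_n=\cD_{R_n}$ with $R_n\to\infty$, the value $R_n=\infty$ being allowed.
\end{itemize}
Let $(q_n,u_n)$ be $Z_n$-solutions on $I$. Suppose that, for each $J$, the sets $q_n(J)$ lie in a fixed compact subset of $\cM$ and $\{u_n\}$ is bounded in $L^2(J;\cD)$. Then there is a $Z$-solution $(q,u)$ such that, along a subsequence and for all $J$ and $r$,
\[
q_n\to q\ \text{uniformly on }J,\qquad u_n\rightharpoonup u\ \text{in }L^2(J;\cD),\qquad u_n\to u\ \text{in }L^2(J;L^2(B_r)).
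\]
If the $(q_n,u_n)$ are $T$-periodic $Z_n$-solutions, then $(q,u)$ is a $T$-periodic $Z$-solution.
\end{lemma}
\begin{proof}
The sequence $\{q_n\}$ is bounded in $W^{1,2}(J)$. The first two convergences follow by a diagonal argument, and they imply $\hat u=\Theta_q\dot q$.

\emph{Strong convergence.} We may choose the fields $\psi_k$ of Lemma \ref{le:ehr} so that each belongs to $Z_n$ for large $n$. In case (A), for instance, we apply $\psi\mapsto\psi-\sH\hat\psi$ to a countable dense subset of $\bigcup Z_n$. We use in \eqref{weaku} the test fields $\psi_k$ and $\sH\Pi_{q_n}r_0$, with $r_0\in\cR$. The time derivative of the latter is bounded by a multiple of $|\dot q_n|$, and $dW(q_n)$ is bounded on $J$. By \eqref{Nbound}, the functions
\[
(u_n,\psi_k)\qquad\text{and}\qquad\Pi_{q_n}\sH^*u_n
\]
are bounded in $W^{1,1}(J)$, hence precompact in $L^2(J)$. Since $\Pi_{q_n}\to\Pi_q$ uniformly and $u_n\rightharpoonup u$, we deduce that $(u_n-u,\psi_k)$ and $\Pi_q\sH^*(u_n-u)$ tend to $0$ in $L^2(J)$. The same is true of
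\[
(\hat u_n-\hat u)-\Pi_q(\hat u_n-\hat u)=(\Pi_{q_n}-\Pi_q)\hat u_n .
\]
We apply Lemma \ref{le:ehr} to $q(t)$ and $u_n(t)-u(t)$, square and integrate over $J$. Letting $n\to\infty$ and then $\eta\to0$ gives the third convergence. By interpolation with $L^2(J;L^6)$, it also holds in $L^2(J;L^4(B_r))$.

\emph{The limit equation.} Let $\vp$ be a $Z$-valued test field along $q$, and let $\mathsf P_n$ be the orthogonal projection of $\cD$ onto $Z_n$. Then $\mathsf P_n\vp\to\vp$ in $W^{1,2}(J;\cD)$. In case (B) we even have $\mathsf P_n\vp=\vp$ for large $n$. The fields
\[
\vp_n:=\mathsf P_n\vp+\sH\big(\Pi_{q_n}\hat\vp-\widehat{\mathsf P_n\vp}\big)
\]
are $Z_n$-valued test fields along $q_n$, supported in a fixed ball for large $n$. Now $\Pi_{q_n}\hat\vp$ tends to $\Pi_q\hat\vp=\hat\vp$ uniformly, and weakly in $W^{1,2}(J)$. Hence $\vp_n\to\vp$ in $C(\overline J;\cD)$ and $\partial_t\vp_n\rightharpoonup\partial_t\vp$ in $L^2(J;\cD)$. Combined with the strong convergence of $u_n$, this allows us to pass to the limit in every term of \eqref{weaku}.

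Finally, the right-hand side of \eqref{EI} is continuous under uniform convergence of $q$ and convergence of $u$ in $L^2(0,T;L^2(B_{R_*}))$. Its left-hand side is weakly lower semicontinuous. So \eqref{EI} is preserved.
\end{proof}

\subsection{The Finite-Dimensional Problem}
Let $R<\infty$, and let $Z$ be finite-dimensional with $\sH\cR\subset Z\subset\cD_R$. Since $u\mapsto\hat u$ maps $Z$ onto $\cR$, the spaces $Z_q:=\{u\in Z:\hat u\in\cR_q\}$ form a smooth vector bundle $\mathcal P$ over $\cM$. On $\mathcal P$ we consider the system
\begin{equation}\label{ode}
\Theta_q\dot q=\hat u,\qquad
\langle\dot u,\vp\rangle=\cN(u;\vp)+(F-dW)(\Theta_q^{-1}\hat\vp)\quad\text{for all }\vp\in Z_q .
\end{equation}
In a local frame of $\mathcal P$ the Gram matrix of $\langle\cdot,\cdot\rangle$ is invertible, so \eqref{ode} is an ordinary differential equation in normal form. Its right-hand side is locally Lipschitz in the unknowns, with bounds that are locally integrable in $t$. The Cauchy problem is thus locally well posed, and its solutions are $Z$-solutions.

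The energy
\[
E(q,u):=\tfrac12\langle u,u\rangle+W(q)
\]
has compact sublevel sets in $\mathcal P$. We take $\vp=u$ in \eqref{ode}. The first term of $\cN(u;u)$ vanishes, because $u-\hat u+a$ is solenoidal and is zero in $\Omega_0$. Therefore
\begin{equation}\label{Eid}
\dot E+\|\nabla u\|_2^2=L(b;u,u)+(f,u)+F(\dot q),
\end{equation}
and by \eqref{work}
\begin{equation}\label{Eineq}
\dot E+\tfrac14\|\nabla u\|_2^2\le Cg^2 .
\end{equation}
In particular, solutions exist for all positive times.

\begin{lemma}\label{le:index}
If $\chi(\cM)\ne0$, there is a $T$-periodic $Z$-solution such that
\begin{equation}\label{osc}
|E(t)-E(s)|\le C\,\cV,\qquad E(t)\le e_R\qquad\text{for all }s,t,
\end{equation}
where $e_R$ depends on $R$ and on the data, but not on $Z$.
\end{lemma}
\begin{proof}
For $\sigma\in[0,1]$, let $\mathsf M_\sigma:\mathcal P\to\mathcal P$ be the Poincar\'e map of \eqref{ode} with data $(\sigma V,\sigma F)$ and the same cut-off. It is jointly continuous in $\sigma$ and the initial value. By \eqref{Eid}, each fixed point gives a $T$-periodic $Z$-solution. For such a solution, the first bound in \eqref{osc} follows from \eqref{Eineq} and periodicity. The second then follows from \eqref{good} and Poincar\'e's inequality in $B_R$. Both bounds are uniform in $\sigma$.

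We use the fixed point index on Euclidean neighborhood retracts \cite[Sections VII.5--6]{D}. It depends only on the map near its fixed points, and vanishes if there are none. It is invariant under homotopies whose fixed points stay in a compact set. For a self-map of a compact space it equals the Lefschetz number.

Choose $e>e_R$ above all critical values of $W$. At a critical point of $E$ we have $u=0$ and $dW=0$. Hence $K:=\{E\le e\}$ is a compact manifold with boundary. Shrinking $u$ to $0$ is a deformation retraction of $K$ onto $\{W\le e\}$, so that $\chi(K)=\chi(\cM)$.

For $\sigma=0$ the energy does not increase. Thus $\mathsf M_0$ maps both $K$ and the open set $\{E<e\}$ into themselves, and the flow is a homotopy within $K$ from the identity to $\mathsf M_0$. The Lefschetz number of $\mathsf M_0|_K$ is therefore $\chi(K)$. All fixed points of all the maps $\mathsf M_\sigma$ lie in the compact set $\{E\le e_R\}$. Consequently
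\[
{\rm ind}\,(\mathsf M_1,\{E<e\})={\rm ind}\,(\mathsf M_0,\{E<e\})=\chi(K)=\chi(\cM)\ne0,
\]
and $\mathsf M_1$ has a fixed point.
\end{proof}

\subsection{Solutions in Bounded Domains and a Key Pointwise Bound}
The constant $e_R$ may diverge with $R$, and then \eqref{osc} does not keep $q$ in a fixed compact set. We now remove this dependence on $R$.

\begin{proposition}\label{pr:R}
Let $\chi(\cM)\neq0$ and $2R_*\le R<\infty$. There is a $T$-periodic $\cD_R$-solution such that, with $w(x,t):=Q\,u(Q^\top x,t)$,
\begin{equation}\label{key}
\max_tW(q(t))+\esssup_t|\dot q(t)|+\esssup_{s,t}\|w(t)-w(s)\|_2\le C_*,
\end{equation}
where $C_*$ is independent of $R$.
\end{proposition}
\begin{proof}
Take spaces $Z_n$ as in Lemma \ref{le:comp}(A), and the solutions given by Lemma \ref{le:index}. They satisfy $W(q_n)\le e_R$ and \eqref{apriori}. A subsequence therefore converges to a $T$-periodic $\cD_R$-solution $(q,u)$. The convergence is strong in $L^2(0,T;L^2(B_R))$, so that \eqref{osc} holds in the limit for all $s,t$ outside a null set.

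Let $z$ be smooth, solenoidal and compactly supported in the shell $A:=B_R\setminus\overline{B_{R_*}}$. Then $\vp(x,t):=Q^\top z(Qx)$ is a $\cD_R$-valued test field with $\hat\vp=0$, and
\[
\partial_t\vp=(\omega\times x)\cdot\nabla\vp-\omega\times\vp .
\]
On its support we have $a=b$, while $f$ and the lifting terms in $L$ vanish. All terms containing $\omega$ thus cancel in \eqref{weaku}. Rotating the variables, we obtain
\begin{equation}\label{far}
(w(t)-w(s),z)=\int_s^t\Big[\big(w,(w+V-\dot\delta)\cdot\nabla z\big)-(\nabla w,\nabla z)\Big]\dd\tau
\end{equation}
at all Lebesgue points $s<t$ of $w:\R\to L^2$. By density \cite[Theorem III.4.1]{G}, this identity holds for every solenoidal $z\in W^{1,2}_0(A)$.

Fix a Lebesgue point $s$, outside the above null set, at which \eqref{good} holds. We choose
\[
z:=w(s)-\sK_{R_*}w(s).
\]
This field is admissible in \eqref{far}. By Lemma \ref{le:cut} and \eqref{good},
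\[
\|\nabla z\|_2+\|w(s)-z\|_2\le c\|\nabla u(s)\|_2\le C_* .
\]
With $\vp=Q^\top z(Q\,\cdot)$, we introduce the relative energy
\[
\cE(t):=\tfrac12\langle u-\vp,u-\vp\rangle+W(q(t))=E(t)-(w(t),z)+\tfrac12\|z\|_2^2 .
\]
It is $T$-periodic and essentially bounded, and $\cE(s)\le C_*$. Since $\vp$ vanishes in $\Omega_0$,
\begin{equation}\label{coerc}
\|w-z\|_2^2+|\dot q|^2+W(q)\le c\,\cE .
\end{equation}
Put $h:=1+\|\nabla u\|_2$. We have $(z,(w+V-\dot\delta)\cdot\nabla z)=0$ and $\|w-z\|_3\le\|w-z\|_2+\|w-z\|_6$. Hence the integrand in \eqref{far} is bounded in absolute value by
\[
\|\nabla z\|_2\Big(\|w-z\|_3\|w\|_6+\|w-z\|_2\,|V-\dot\delta|+\|\nabla w\|_2\Big)\le C_*\big(h\,\cE^{1/2}+h^2\big).
\]
From \eqref{far}, the first bound in \eqref{osc}, and \eqref{apriori}, we get for almost all $t\in(s,s+T)$
\[
\cE(t)\le\cE(s)+C\,\cV+C_*\int_0^T\big(h\,\cE^{1/2}+h^2\big)\dd\tau\le C_*\big(1+\esssup\cE^{1/2}\big).
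\]
Therefore $\esssup\cE\le C_*$. Estimate \eqref{key} follows from \eqref{coerc} and the continuity of $q$.
\end{proof}

\subsection{$T$-periodic Weak Solutions in the Exterior Domain}
\begin{proof}[Proof of Theorem \ref{th:main}(a)]
Let $(q_n,u_n)$ be the solutions of Proposition \ref{pr:R} for a sequence $R_n\to\infty$. By \eqref{key}, the curves $q_n$ lie in the compact set $\{W\le C_*\}$. By \eqref{apriori} and Lemma \ref{le:comp}(B), a subsequence converges to a $T$-periodic $\cD$-solution $(q,u)$. Then $(q,u+a)$ is a $T$-periodic weak solution.

Estimate \eqref{est1} follows from \eqref{apriori} and $\|\nabla a\|_2\le C|V|$. Along a further subsequence, $w_n(t)\to w(t)$ in $L^2_{\rm loc}(\R^3)$ and $\hat u_n(t)\to\hat u(t)$ for almost every $t$. Hence \eqref{key} passes to the limit. Since $\|\tilde v-w\|_2=\|U[b]\|_2\le C$, we obtain \eqref{est2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stiff}]
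Take coordinates $z$ centered at the minimum, and normalize $W(0)=0$. There are $\varepsilon,\nu>0$ such that $z\cdot\nabla W\ge\nu|z|^2$ for $|z|\le\varepsilon$. Let $\Gamma$ be smooth and nondecreasing on $[0,\varepsilon)$, zero on $[0,\varepsilon/2]$, with $\Gamma,\Gamma'\to\infty$ at $\varepsilon$.

On the mounting $\{|z|<\varepsilon\}$, which has $\chi=1$, the energy $kW+\Gamma(|z|)$ is confining with $X=z$, and $G\ge k\nu|z|^2$. Theorem \ref{th:main}(a) provides a $T$-periodic weak solution. The constant in \eqref{apriori} does not depend on $k$, so that $\int_0^T|z|^2=O(1/k)$ and $\int_0^T|\dot z|^2=O(1)$. Hence $\max|z|\to0$ as $k\to\infty$. For large $k$ the motion stays where $\Gamma=0$, and it solves the problem with energy $kW$.
\end{proof}

\section{Mountings with Zero Euler Characteristic}
\subsection{Necessity of the Topological Condition}
\begin{proof}[Proof of Theorem \ref{th:main}(b)]
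For large $e$, the field $\nabla W$ has no zeros outside $\{W<e\}$ and points outward on the boundary of this set. We perturb it on a compact subset of $\{W<e\}$ so that its zeros become nondegenerate. By the Poincar\'e--Hopf theorem, their indices add up to $\chi(\cM)=0$. Since $\cM$ is connected, the zeros lie in one coordinate ball. By Hopf's degree theorem, the field can be redefined in that ball so as to have no zeros (see \cite{Mi} for both theorems). We thus obtain a compactly supported $C^1$ one-form $F$ such that $F-dW$ vanishes nowhere.

There is a constant $C_F$ such that $|\oint F|\le C_F\ell^2$ on every closed curve of length $\ell$. This is clear when $\ell$ is bounded away from zero. A short curve either misses the support of $F$ or lies in one of finitely many charts, where we may subtract from $F$ its value at one point of the curve.

Let $(q,v)$ be a $T$-periodic weak solution with $V=0$. Then $u=v$, and \eqref{EI} and \eqref{sob} give
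\[
\int_0^T\|\nabla v\|_2^2\dd t\le C_F\Big(\int_0^T|\dot q|\dd t\Big)^2\le c\,C_FT\int_0^T\|\nabla v\|_2^2\dd t .
\]
If $c\,C_FT<1$, it follows that $v=0$ and that $q$ is constant. By \eqref{weak}, $F-dW$ vanishes at $q$, a contradiction.
\end{proof}

\subsection{A Body Hung on Three Linear Springs}
Two springs will hold an axis of the body, and the stream will drag the body around this axis too weakly to keep it in step. In the limit of slow motion we arrive at Adler's equation for phase locking \cite{A}.

\begin{proof}[Proof of Theorem \ref{th:no}]
\emph{Choice of the data.} For $r\in\cR$, let $\mathsf Sr$ be the element of least norm in $\{u\in\cD:\hat u=r\}$, that is, the Stokes flow generated by $r$. It is orthogonal in $\cD$ to all fields vanishing in $\Omega_0$. The resistance form $\mathsf R(r,r'):=(\nabla\mathsf Sr,\nabla\mathsf Sr')$ is a scalar product on $\cR$, and
\begin{equation}\label{res}
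(\nabla w,\nabla\mathsf Sr)=\mathsf R(\hat w,r)\qquad\text{for all }w\in\cD .
\end{equation}
For a point $p$, put $r_p:=e_3\times(x-p)$. The affine function $p\mapsto\mathsf R(e_1,r_p)$ is not constant, since its derivative along $e_2$ is $\mathsf R(e_1,e_1)>0$. We may thus fix $p\in\Omega_0$ such that
\[
\big(\mathsf R(e_1,r_p),\mathsf R(e_2,r_p)\big)=\beta\,(\cos\theta_0,\sin\theta_0)\quad\text{with }\beta>0 .
\]
We set $\alpha:=\mathsf R(r_p,r_p)/(2\beta)$ in \eqref{stream}.

Choose $\ell>0$ so that $p_1=p+\ell e_3$, $p_2=p-\ell e_3$ and $p_3=p+\ell e_1$ lie in $\Omega_0$. In \eqref{hooke} we take $c_j=p_j$, $k_1=k_2=1$ and $k_3=\lambda^2$, where $0<\lambda\le1$. The three points are not collinear, so $(0,\mathbb I)$ is the unique global minimum of $W$, and it is nondegenerate. We have
\[
W=W_0+\lambda^2W_1,\qquad W_0=|\delta+Qp-p|^2+\ell^2|Qe_3-e_3|^2,
\]
with $W_1$ independent of $\lambda$. Moreover $G\ge2|\delta|-c$, uniformly in $\lambda$.

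It suffices to show that, for each fixed $k$, there is no solution of period $T=2\pi k/\lambda$ when $\lambda$ is small. Suppose, on the contrary, that such solutions exist along a sequence $\lambda\to0$.

\emph{Rescaling.} Put $\tau=\lambda t$ and $V^*(\tau)=\alpha(\cos\tau,\sin\tau,0)$. We write the solutions as $q_\lambda(\tau)$ and $\lambda v_\lambda(x,\tau)$, and set $w_\lambda:=v_\lambda-Q_\lambda^\top V^*$. A prime will denote the $\tau$-derivative. By Remark \ref{re:indep}, we may use for all $\lambda$ the cut-off corresponding to $\Lambda=\alpha$.

Since $\cV\le C\lambda^2T$, estimate \eqref{apriori} shows that $w_\lambda$ is bounded in $L^2(0,2\pi k;\cD)$, that $q_\lambda'$ is bounded in $L^2$, and that the mean of $|\delta_\lambda|$ is bounded. Along a subsequence, $q_\lambda\to q$ uniformly and $w_\lambda\rightharpoonup w$. The limit $q$ is $2\pi k$-periodic, and
\[
\hat w=\Theta_qq'-Q^\top V^* .
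\]
Let $\psi\in\cD_c$, and let $\eta$ be smooth and $2\pi k$-periodic. As $\cR_q=\cR$, the field $\eta(\lambda t)\psi(x)$ is a test field. For this field, the term $\langle v,D_t\vp\rangle$ in \eqref{weak} equals $\lambda^2$ times a function bounded in $L^1(0,2\pi k)$. Integrating \eqref{weak} over a period, we find
\begin{equation}\label{slow}
\int_0^{2\pi k}\eta\,\Big[\lambda\,(\nabla w_\lambda,\nabla\psi)+dW_0\big(\Theta_{q_\lambda}^{-1}\hat\psi\big)\Big]\dd\tau=O(\lambda^2).
\end{equation}

\emph{The limit motion.} Letting $\lambda\to0$ in \eqref{slow}, we see that $dW_0(q(\tau))=0$ for all $\tau$. This means that $\delta+Qp=p$ and $Qe_3=\pm e_3$, with a sign independent of $\tau$. Hence
\[
Q={\rm diag}(1,\pm1,\pm1)\,Q_3(\theta(\tau)),\qquad\Theta_qq'=\theta'\,r_p,
\]
where $\theta\in W^{1,2}(0,2\pi k)$ and $\theta(2\pi k)-\theta(0)\in2\pi\mathbb Z$.

The field $r_p$ vanishes at $p_1$ and $p_2$. Therefore $dW_0(\Theta^{-1}r_p)=0$ at every point of $SE(3)$. We take $\psi=\sK_\varrho\mathsf Sr_p$ in \eqref{slow}, divide by $\lambda$, and let first $\lambda\to0$ and then $\varrho\to\infty$. By \eqref{res}, we obtain $\mathsf R(\hat w,r_p)=0$ almost everywhere. Since
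\[
Q^\top V^*=\alpha\big(\cos(\pm\tau-\theta),\sin(\pm\tau-\theta),0\big),
\]
this equation reads $\theta'=\frac12\cos(\pm\tau-\theta-\theta_0)$. The phase $\phi:=\tau\mp(\theta+\theta_0)$ thus solves
\[
\phi'=1\mp\tfrac12\cos\phi .
\]
It is strictly increasing, and it advances by $2\pi$ in the time
\[
\int_0^{2\pi}\frac{{\rm d}\phi}{1\mp\frac12\cos\phi}=\frac{4\pi}{\sqrt3}.
\]
On the other hand, periodicity gives $\phi(2\pi k)-\phi(0)=2\pi j$ for a positive integer $j$. Hence $k\sqrt3=2j$, which is impossible.
\end{proof}

\subsection{Motions that are Periodic in Law}
We use the Krylov--Bogoliubov averaging on the space of trajectories, as is done for stationary statistical solutions of the Navier--Stokes equations; see \cite{FRT}.

\begin{proof}[Proof of Theorem \ref{th:law}]
The map $(q,u)\mapsto(q,u+a)$ is a homeomorphism of $\mathcal X$ that commutes with $S$, so we may work with $u$. Fix $q_0\in\cM$ and solve \eqref{ode} with initial value $(q_0,0)$. We integrate \eqref{Eineq} and \eqref{virial}, and use $|\langle u,\vp_X\rangle|\le CE^{1/2}$. For every integer $n\ge1$ this gives
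\begin{equation}\label{long}
\int_0^{nT}\|\nabla u\|_2^2\dd t\le Cn\cV+C',\qquad
\int_0^{nT}G(q)\dd t\le Cn\big(\cV+\sqrt{T\cV}\big)+C'\sqrt n,
\end{equation}
with $C'$ independent of $n$, $Z$ and $R$. Since $\cM$ is complete, the first bound keeps $q([0,nT])$ in a compact set independent of $Z$ and $R$. Applying Lemma \ref{le:comp}, first in case (A) and then in case (B), we obtain a $\cD$-solution $(q,u)$ on $(0,\infty)$ that satisfies \eqref{long}.

Let $\mu_n$ be the average of the Dirac masses at the solutions $S^j(q,u)$, $0\le j<n$. On $\mathcal X$ consider the nonnegative lower semicontinuous functionals
\[
\Phi:=\int_0^T\big(\|\nabla u\|_2^2+G(q)-\min G\big)\dd t,\qquad\Psi:=\sum_{m\ge0}2^{-m}\,\Phi\circ S^m .
\]
By \eqref{long}, $\int\Phi\circ S^m\dd\mu_n$ is bounded by a fixed multiple of $(n+m)/n$. Hence $\int\Psi\dd\mu_n$ is bounded uniformly in $n$.

For $N>0$, let $K_N$ be the set of $\cD$-solutions on $(0,\infty)$ with $\Psi\le N$. On each interval $[mT,(m+1)T]$, the corresponding curves have uniformly bounded length and meet a fixed sublevel set of $G$. By completeness, they stay in a fixed compact set. Lemma \ref{le:comp}(B), with $R_n=\infty$, then shows that $K_N$ is compact in $\mathcal X$.

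By Chebyshev's inequality, $\mu_n(K_N)\to1$ as $N\to\infty$, uniformly in $n$. By Prokhorov's theorem, a subsequence of $\{\mu_n\}$ converges weakly to a probability measure $\mu$ carried by $\bigcup_NK_N$. This measure is $S$-invariant, because $S$ is continuous and $S_*\mu_n-\mu_n$ has total variation at most $2/n$. The two estimates follow from \eqref{long} by lower semicontinuity, together with \eqref{sob} and $\|\nabla a\|_2\le C|V|$.

For the springs \eqref{hooke}, $G$ grows linearly in $|\delta|$. The last assertion thus follows from
\[
\max_{[0,T]}|\delta|\le\frac1T\int_0^T|\delta|\dd t+\int_0^T|\dot q|\dd t .\qedhere
\]
\end{proof}

\end{document}
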